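\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\K}{\mathcal{K}}
\title{\bf The values of complexity rank and the failure of dimension reduction for $C^*$-algebras with the ideal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract: Jaime and Willett asked which ordinals are complexity ranks of $C^*$-algebras. Only $0$, $1$ and $2$ were known to occur. We prove that every ordinal $\leqslant\omega$ occurs, for a separable $C^*$-algebra with the ideal property. The same $K$-theoretic obstruction shows that the reduction to dimension two, which holds for $AH$ algebras with the ideal property and no dimension growth, has no analogue for $ASH$ algebras. For each $n$ there is a $\mathcal Z$-stable $ASH$ algebra with the ideal property that needs building blocks of dimension exactly $n$, and there is one for which no finite dimension suffices.

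\vspace{3mm}
\noindent\textbf{\S1. Introduction}

A $C^*$-algebra has the ideal property if each of its ideals is generated by projections. Many such algebras can be assembled from very low-dimensional pieces. By [GJLP] and Jiang's theorem [Ji], an $AH$ algebra with the ideal property and no dimension growth is an inductive limit of subhomogeneous algebras of dimension at most two. The real rank zero case goes back to [EGS] and [DG]. The same bound holds for all unital simple $\mathcal Z$-stable $ASH$ algebras, by [Ell] and [EGLN]. We study two problems that ask how far this collapse of dimension extends.

The first concerns complexity rank, introduced by Willett and Yu [WY1] in their work on the UCT. It counts how many times an algebra must be cut in two before the pieces become locally finite dimensional (see 2.2). Jaime and Willett [JW] showed that unital UCT Kirchberg algebras have rank one or two. They asked which ordinals occur, and noted that no value above two was known. The more recent papers [AL] and [ALL] show that rank one forces real rank zero, and treat $A\mathbb T$ algebras of real rank zero.

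We prove that every ordinal $\leqslant\omega$ occurs (Theorem 3.3). If $T$ is the extension of the Bunce--Deddens algebra described in 3.1, then
$$\log_2(n+1)\leqslant\crk(T^{\otimes n})\leqslant n,\qquad \crk(T^{\otimes3})=3,\qquad \crk(T^{\otimes\infty})=\omega .$$
The lower bound also holds for the uniform Roe algebra of $\mathbb Z^n$. It survives tensoring $T^{\otimes n}$ with the CAR algebra, after which the nuclear dimension is at most one by [OAI]. We do not decide whether ordinals above $\omega$ occur.

The second problem is whether the two reduction theorems above have a common generalization to $\mathcal Z$-stable $ASH$ algebras with the ideal property. We show that they do not, with any bound in place of two (Theorem 3.7). The closest earlier result is due to Tikuisis [Ti], who proved that $C(X)\otimes U$, with $U$ a UHF algebra, needs blocks of dimension $\dim X$. There the dimension is already present in the primitive spectrum, and the ideal property fails when $\dim X>0$. Our examples of finite dimension have only finitely many ideals.

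Two devices in [Ji], where they are credited to [EGS], have counterparts here. One is to factor a building block, up to homotopy and small errors, through a dimension drop algebra that carries its $K$-theory. We obtain a similar factorization for an arbitrary algebra that has been cut in two (Proposition 2.8), and we keep track of finitely many ideals. It follows that an algebra of small rank has no long non-zero composition of boundary maps. The other device, which we take from [Ji], is the simple embedding, the sum of the identity map and point evaluations. We use it to produce the ideal property without destroying a boundary map. In an $AH$ algebra with the ideal property the ideals are limits of direct summands, so the obstruction never appears in [Ji].

The approximate Mayer--Vietoris argument has its origin in [W] and [WY1], and the way we iterate it is the ghost lemma of homological algebra (see [ChJ]). Boundary maps are expressed by quasi-central approximate units as in [CH]. That $K$-theory with ideals can have homological dimension greater than one was found in [MN]. A non-zero exponential map in the uniform Roe algebra of $\mathbb Z^2$ was used in [LW].

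Section 2 defines the obstruction and proves the two vanishing results. Section 3 constructs the examples and proves the main theorems.

\vspace{3mm}
\noindent\textbf{\S2. Preparation}

\noindent\textbf{2.1.} Ideals are closed and two-sided, and $\K$ denotes the compact operators. The dimension of a separable subhomogeneous algebra $C$ is $\max_j\dim\mathrm{Prim}_j(C)$, where $\mathrm{Prim}_j(C)$ is the space of kernels of $j$-dimensional irreducible representations. An algebra $A$ is \emph{locally approximated} by a class if every finite subset of $A$ lies arbitrarily close to a subalgebra in the class. An inductive limit of subhomogeneous algebras of dimension $\leqslant d$ is locally approximated by such algebras.

If $A$ and $B$ are nuclear, every ideal of $A\otimes B$ is generated by the product ideals that it contains [BK]. So for nuclear algebras, tensor products preserve both the ideal property and the property of having finitely many ideals. The ideal property also passes to inductive limits.

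\noindent\textbf{2.2.} ([WY1], [JW]) A unital algebra $A$ \emph{decomposes} over a class of unital algebras if, for each finite subset $X$ of its unit ball and each $\varepsilon>0$, there are subalgebras $C,D,E$ in the class, containing $1_A$, and a positive contraction $h\in E$, such that\\
(1) $\|[h,x]\|<\varepsilon$ for $x\in X$;\\
(2) $hx$, $(1-h)x$ and $h(1-h)x$ are within $\varepsilon$ of $C$, $D$ and $E$ respectively, for $x\in X$;\\
(3) each element of the unit ball of $E$ is within $\varepsilon$ of $C$ and within $\varepsilon$ of $D$.

Let $\mathcal D_0$ be the class of unital algebras that are locally approximated by finite dimensional ones. For an ordinal $\alpha>0$, let $\mathcal D_\alpha$ be the class of algebras that decompose over $\bigcup_{\beta<\alpha}\mathcal D_\beta$. These classes increase with $\alpha$. The \emph{complexity rank} $\crk(A)$ is the least $\alpha$ with $A\in\mathcal D_\alpha$.

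The algebras in $\mathcal D_\alpha$ are nuclear [WY1]. We will use this through Christensen's theorem [ChE, Theorem 3.1]: if $E$ is nuclear and its unit ball lies within $\varepsilon$ of $C$, then the unit ball of $E\otimes\K$ lies within $6\varepsilon$ of $C\otimes\K$.

\noindent\textbf{2.3.} Fix a $C^*$-algebra $A$ and a list $J_1,\dots,J_m$ of ideals of $A$. Let $0\leqslant k\leqslant m$ and $t=(t_{k+1},\dots,t_m)\in[0,1]^{m-k}$. Put $N_t=0$ if some $t_i=0$. Otherwise let $N_t$ be the intersection of $J_1,\dots,J_k$ and of those $J_i$ with $t_i=1$, the empty intersection being $A$. For a subalgebra $B\subset A$ define
$$M^k(B)=\{f\in C([0,1]^{m-k},B):\ f(t)\in N_t\ \mbox{ for all }t\}.$$
This depends only on $B$ and its ideals $B\cap J_i$, and $M^m(B)=B\cap J_1\cap\dots\cap J_m$. With the ideals $J_i\otimes\K$ we have $M^k(B\otimes\K)=M^k(B)\otimes\K$.

Setting $t_{k+1}=1$ gives a homomorphism
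$$\rho:M^k(B)\longrightarrow M^{k+1}(B),$$
and we also write $\rho$ for the induced map on $K$-theory. The \emph{parity} of a class in $K_j(M^k(B))$ is $j+m-k$ modulo 2. Thus $\rho$ reverses parity.

When $m=1$, the algebra $M^0(A)$ is the mapping cone of $J_1\subset A$. Then $\rho$ is the exponential map on even classes and the index map on odd classes.

\noindent\textbf{Lemma 2.4.} If $f\in M^k(A)$ and $\dist(f(t),B)<\varepsilon$ for all $t$, then $\dist(f,M^k(B))\leqslant2\varepsilon$. Consequently, if $A$ is locally approximated by a class, each element of $K_*(M^k(A))$ comes from $K_*(M^k(B))$ for a subalgebra $B$ in that class.

\begin{proof}
Fix $t$ and take $b\in B$ with $\|f(t)-b\|<\varepsilon$. The map $B/(B\cap N_t)\to A/N_t$ is isometric and $f(t)\in N_t$, so $\dist(b,B\cap N_t)<\varepsilon$. Hence there is $b_t\in B\cap N_t$ with $\|f(t)-b_t\|<2\varepsilon$. For all $t'$ near $t$ we have $N_t\subset N_{t'}$ and $\|f(t')-b_t\|<2\varepsilon$. A partition of unity gives the first statement.

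A $K$-class is represented by a matrix with finitely many entries, and the ranges of these entries are compact. This gives the second statement.
\end{proof}

\noindent\textbf{2.5.} Let $a_0,a_1\geqslant0$ be integers, with indices read modulo 2. We say that $A$ has \emph{type} $(a_0,a_1)$ if
$$\rho^{a_p}(x)=0$$
for every list $J_1,\dots,J_m$ of ideals of $A$, every $p$, every $k$ with $k+a_p\leqslant m$, and every $x\in K_*(M^k(A))$ of parity $p$. The condition $a_p=0$ means that all classes of parity $p$ are zero.

\noindent\textbf{Lemma 2.6.} Every algebra in $\mathcal D_0$ has type $(1,0)$.

\begin{proof}
Since $\rho$ reverses parity, it suffices to show that odd classes vanish. By Lemma 2.4 we may assume that $A$ is finite dimensional, and then that it is a matrix algebra. Each $J_i$ is now $0$ or $A$.

If $J_i=0$ for some $i\leqslant k$, then $M^k(A)=0$. If $J_i=A$ for some $i>k$, then $M^k(A)$ is a cone in the variable $t_i$. In the remaining case $M^k(A)=C_0((0,1)^{m-k},A)$, whose $K$-theory lies in degree $m-k$.
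\end{proof}

\noindent\textbf{2.7.} For a sequence of $C^*$-algebras $B_l$ write $[B_l]=\prod_lB_l/\bigoplus_lB_l$, and write $B_\infty$ if $B_l=B$ for all $l$. Lifting projections and unitaries defines a natural homomorphism
$$\kappa:K_*([B_l])\longrightarrow\prod_lK_*(B_l)\Big/\bigoplus_lK_*(B_l).$$
It shows that the embedding of $B$ in $B_\infty$ as constant sequences is injective on $K$-theory. If all $B_l$ are stable, then $\kappa$ is an isomorphism, because $K$-theory commutes with products of stable algebras [WY2, Section 2.7].

\noindent\textbf{Proposition 2.8.} Suppose that $A$ decomposes over a class of nuclear algebras of type $(a_0,a_1)$. Then $A$ has type $(a_0',a_1')$, where
$$a'_p=a_{p+1}+a_{p+a_{p+1}}.$$

\begin{proof}
Fix a list of ideals and a class $x\in K_j(M^k(A))$ of parity $p$. Put $a=a_{p+1}$ and $b=a_{p+a}$, and assume that $k+a+b\leqslant m$. We must show that $\rho^{a+b}(x)=0$.

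\textbf{Step 1}. We pass to exact inclusions. Choose a separable subalgebra $A_0\subset A$ such that $x$ comes from $\mathcal A=M^k(A_0\otimes\K)$. Take increasing finite sets with dense union in the unit ball of $A_0$. Choose $C_l,D_l,E_l,h_l$ as in 2.2 for these sets, with tolerances tending to zero. For $k\leqslant i\leqslant m$ put
$$\mathbf A^i=M^i(A\otimes\K)_\infty,\qquad \mathbf C^i=[M^i(C_l\otimes\K)],$$
and define $\mathbf D^i$ and $\mathbf E^i$ in the same way as $\mathbf C^i$. These are subalgebras of $\mathbf A^i$, and $\rho$ acts on all of them. Christensen's theorem and Lemma 2.4 give
$$\mathbf E^i\subset\mathbf C^i\cap\mathbf D^i .$$

The sequence $(h_l\otimes1)$ defines a positive contraction $h$ in the multiplier algebra of $\mathbf A^k$. It multiplies each of $\mathbf C^k,\mathbf D^k,\mathbf E^k$ into itself, since $h_l\in E_l$ and the distances from $h_l$ to $C_l$ and $D_l$ tend to zero. Regard $\mathcal A$ as the constant sequences in $\mathbf A^k$. By 2.2(1), $h$ commutes with $\mathcal A$. By 2.2(2) and Lemma 2.4,
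$$h\mathcal A\subset\mathbf C^k,\qquad(1-h)\mathcal A\subset\mathbf D^k,\qquad h(1-h)\mathcal A\subset\mathbf E^k. \eqno(*)$$

\textbf{Step 2}. We form the dimension drop algebras
$$P^i=\{f\in C_0((-1,1),\mathbf A^i):\ f(s)\in\mathbf C^i\mbox{ for }s\leqslant0,\ \ f(s)\in\mathbf D^i\mbox{ for }s\geqslant0,\ \ f(0)\in\mathbf E^i\}.$$
Evaluation at $0$ gives exact sequences, compatible with $\rho$,
$$0\longrightarrow C_0((-1,0),\mathbf C^i)\oplus C_0((0,1),\mathbf D^i)\longrightarrow P^i\longrightarrow\mathbf E^i\longrightarrow0 .$$

We claim that $\rho^{a+b}$ vanishes on $K_{j+1}(P^k)$. Let $y$ belong to this group. By 2.7, its image in $K_{j+1}(\mathbf E^k)$ is given by a sequence of classes in the groups $K_{j+1}(M^k(E_l))$. These have parity $p+1$, so $\rho^a$ kills them. By exactness, $\rho^a(y)$ comes from
$$K_j(\mathbf C^{k+a})\oplus K_j(\mathbf D^{k+a}).$$
An element of this group is given by sequences of classes of parity $p+a$ for the algebras $C_l$ and $D_l$. So $\rho^b$ kills it, and the claim follows.

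\textbf{Step 3}. We factor the suspension of $\mathcal A$ through $P^k$, up to homotopy. Extend functions $g\in C_0((0,1))$ by zero to $\mathbb R$. For $0\leqslant\lambda\leqslant1$ define
$$\theta_\lambda:C_0((0,1))\otimes\mathcal A\longrightarrow C_0((-1,1),\mathbf A^k),\qquad\theta_\lambda(g\otimes c)(s)=g(\lambda h+s)\,c .$$
Since $h$ commutes with $\mathcal A$, this is a continuous path of homomorphisms.

The function $u\mapsto g(u+s)$ on $[0,1]$ vanishes at $0$ when $s\leqslant0$, and at $1$ when $s\geqslant0$. Approximating it by polynomials with the same zeros and using $(*)$, we see that $\theta_1$ takes its values in $P^k$. On the other hand, $\theta_0$ induces the same map on $K$-theory as the suspension of the inclusion $\mathcal A\subset\mathbf A^k$.

So the suspension of the image of $x$ in $K_j(\mathbf A^k)$ comes from $K_{j+1}(P^k)$. By Step 2, the image of $\rho^{a+b}(x)$ in $K_j(\mathbf A^{k+a+b})$ is zero. By 2.7, $\rho^{a+b}(x)=0$.
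\end{proof}

\noindent\textbf{Corollary 2.9.} For each integer $r\geqslant0$, the algebras in $\mathcal D_r$ have type $(2^r,2^r)$. The algebras in $\mathcal D_0$, $\mathcal D_1$ and $\mathcal D_2$ have types $(1,0)$, $(1,2)$ and $(3,2)$ respectively.

\begin{proof}
Apply Proposition 2.8 repeatedly, starting from Lemma 2.6.
\end{proof}

We turn to subhomogeneous algebras. Say that a unital homomorphism defined on $C(S^n)$ \emph{avoids the pole} if it factors through restriction to a closed subset not containing the north pole. Such a homomorphism factors through the functions on a disc, so it is zero on reduced $K$-theory.

\noindent\textbf{Lemma 2.10.} Let $D$ be a unital separable subhomogeneous algebra of dimension $<n$. Every unital homomorphism $\phi:C(S^n)\to D_\infty$ lifts to a sequence of unital homomorphisms $\phi_l:C(S^n)\to D$ that avoid the pole.

\begin{proof}
By [Ph, Theorem 2.16], $D$ is obtained from the zero algebra by finitely many pullbacks
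$$D=D'\oplus_{C(X^0,M_k)}C(X,M_k).$$
Here $X$ is compact metrizable, $\dim X<n$, the subset $X^0\subset X$ is closed, and $D'\to C(X^0,M_k)$ is unital. We use induction on the number of pullbacks. So assume that the $D'$-component of $\phi$ lifts to homomorphisms $\phi'_l$ that avoid the pole.

Identify the unital homomorphisms $C(S^n)\to M_k$ with the set $Z$ of commuting $(n+1)$-tuples of self-adjoint matrices whose squares add up to $1$. This set is compact and semialgebraic. Hence it is a retract of a neighbourhood in the space of all self-adjoint tuples.

Lift the images under $\phi$ of the coordinate functions to bounded sequences of self-adjoint elements of $D$. As $D\to D'$ is onto, we can arrange that their $D'$-components are the ones given by $\phi'_l$. Their other components are tuple-valued functions on $X$ that lie in $Z$ on $X^0$. By compactness, the distance from these functions to $Z$ tends to zero uniformly. For large $l$, composing with the retraction gives homomorphisms $\psi_l:C(S^n)\to C(X,M_k)$ such that $(\phi_l',\psi_l)$ maps into $D$ and still lifts $\phi$.

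The algebra generated by $C(X)$ and the image of $\psi_l$ is $C(Y)$, for a closed subset $Y\subset X\times S^n$. The homomorphism $\psi_l$ is induced by the projection $Y\to S^n$. The projection $Y\to X$ has finite fibres, so $\dim Y\leqslant\dim X<n$ by [HW, Chapter VI].

The map $Y\to S^n$ misses the pole on the closed part of $Y$ lying over $X^0$. Since $\dim Y<n$, maps from closed subsets of $Y$ to $S^{n-1}$ extend to $Y$ [HW, Chapter VI]. We can therefore push the map off a small ball around the pole, moving it by at most $1/l$ and leaving it unchanged over $X^0$. The new map defines $\psi_l'$, and $\phi_l=(\phi'_l,\psi'_l)$ is as required. For the finitely many remaining $l$, use evaluation at the south pole.
\end{proof}

\noindent\textbf{Proposition 2.11.} Let $A$ be a unital separable algebra that is locally approximated by subhomogeneous algebras of dimension $<n$. For any ideals $J_1,\dots,J_n$ and any even class $x\in K_n(M^0(A))$, we have $\rho^n(x)=0$.

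\begin{proof}
By Lemma 2.4 we may assume that $A$ itself is unital and subhomogeneous of dimension $<n$. Put $L=J_1+\dots+J_n$ and $J=J_1\cap\dots\cap J_n$. Passing to $A/L$ gives an exact sequence
$$0\longrightarrow M^0(L)\longrightarrow M^0(A)\xrightarrow{\ q\ }C_0((0,1)^n,A/L)\longrightarrow0 .$$
The algebra $L$ has an approximate unit consisting of sums of positive elements of the $J_i$, so $M^0(L)$ is the sum of its ideals $M^0(J_i)$. Any intersection of these ideals that involves the index $i$ is contractible, by scaling the variable $t_i$. Induction with the Mayer--Vietoris sequence gives $K_*(M^0(L))=0$. Thus $q_*$ is an isomorphism.

Let $\beta$ generate $K_n(C_0((0,1)^n))$. It is enough to treat classes with $q_*(x)=\beta\times[p]$, where $p$ is a projection over $A/L$. After passing to matrices, $p\in A/L$. Lift $p$ to a positive contraction $c\in A$.

Choose quasi-central approximate units $(e_{i,l})_l$ of $J_i$, successively for $i=1,\dots,n$, so that their classes $e_i\in A_\infty$ commute with $A$ and with each other. Then $\prod_i(1-e_i)$ annihilates $L$, and in particular annihilates $c^2-c$. So the formula
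$$\Phi(g)(t)=g\big(t_1(1-e_1),\dots,t_n(1-e_n)\big)\,c$$
defines a homomorphism from $C_0((0,1)^n)$ to $C([0,1]^n,A_\infty)\subset C([0,1]^n,A)_\infty$.

If $g=g_1\otimes\dots\otimes g_n$, then $\Phi(g)$ is represented by the functions
$$t\mapsto g_1(t_1(1-e_{1,l}))\cdots g_n(t_n(1-e_{n,l}))\,c .$$
These lie in $M^0(A)$, because $g_i(0)=0$ and $g_i(1-e_{i,l})\in J_i$. Hence $\Phi$ takes values in $M^0(A)_\infty$. Also, $q$ maps each of these functions to $g\otimes p$. Since $q_*$ is injective, $\kappa\Phi_*(\beta)$ is the constant sequence $x$.

It follows that $\rho^n\circ\Phi:C_0((0,1)^n)\to J_\infty$ sends $\beta$ to a class whose image under $\kappa$ is the constant sequence $\rho^n(x)$. Unitize this map to a homomorphism $C(S^n)\to(\widetilde J)_\infty$. The algebra $\widetilde J$ is subhomogeneous of dimension $<n$. By Lemma 2.10, the homomorphism lifts to homomorphisms that all kill $\beta$. So $\rho^n(x)$ is zero in $K_n(\widetilde J)$, and hence in $K_n(J)$.
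\end{proof}

Long non-zero compositions come from tensor products.

\noindent\textbf{Lemma 2.12.} Let $F$ and $B$ be unital nuclear algebras, and let $I$ be an ideal of $F$. Suppose that $z\in K_j(I)$ maps to zero in $K_j(F)$. In $A=F^{\otimes n}\otimes B$, let $J_i$ be the ideal obtained by replacing the $i$-th factor $F$ with $I$. Then there is a class $x\in K_*(M^0(A))$, of parity $n(j+1)$, such that
$$\rho^n(x)=z\times\dots\times z\times[1_B]\in K_{nj}(I^{\otimes n}\otimes B).$$

\begin{proof}
Let $M$ be the mapping cone of $I\subset F$. The sequence $K_j(M)\to K_j(I)\to K_j(F)$ is exact, so $z$ is the image of some $y\in K_j(M)$. We have $M^{\otimes n}\otimes B\subset M^0(A)$. On this subalgebra $\rho^n$ is the tensor product of the evaluation maps $M\to I$ and the identity of $B$. Take $x=y\times\dots\times y\times[1_B]$.
\end{proof}

\vspace{3mm}
\noindent\textbf{\S3. The proofs of the main theorems}

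Throughout this section $U$ is the CAR algebra.

\noindent\textbf{3.1.} Let $\mathcal T$ be the $*$-algebra of matrices $(x_{pq})_{p,q\geqslant0}$ for which there are an integer $R$ and a power of two $L$ such that
$$x_{pq}=0\ \mbox{ if }|p-q|>R,\qquad x_{p+L,q+L}=x_{pq}\ \mbox{ if }p,q\geqslant L .$$
Let $T$ be its closure in $B(\ell^2(\mathbb N))$. It contains $\K$, and $T/\K$ is the Bunce--Deddens algebra of type $2^\infty$ [BD]. So $T$ is nuclear and has a tracial state. Its only ideals are $0$, $\K$ and $T$, and it has the ideal property. Since $T$ contains the unilateral shift, the map $K_0(\K)\to K_0(T)$ is zero.

\noindent\textbf{Lemma 3.2.} If $r$ is an integer and $A\in\mathcal D_r$, then $A\otimes T\in\mathcal D_{r+1}$.

\begin{proof}
Let $X\subset\mathcal T$ be finite, with common constants $R$ and $L$. Let $N\geqslant\max(L,2R)$ be a power of two.

Let $C$ consist of the matrices that are block diagonal for the intervals $[0,4N),[4N,8N),\dots$, with all blocks after the first equal. Define $D$ in the same way for the intervals $[0,2N),[2N,6N),[6N,10N),\dots$. Then $C$, $D$ and $E=C\cap D$ are finite dimensional unital subalgebras of $T$.

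Let $h$ be the diagonal matrix given by the $4N$-periodic function that is $0$ within distance $R$ of $4N\mathbb Z$, is $1$ within distance $R$ of $2N+4N\mathbb Z$, and is linear in between. Then $h\in E$, and for $x\in X$,
$$hx\in C,\qquad(1-h)x\in D,\qquad h(1-h)x\in E,\qquad\|[h,x]\|\leqslant(2R+1)R\|x\|/N .$$
Taking $N$ large and using $1\otimes h$, we see that $A\otimes T$ decomposes over the algebras $A\otimes F$ with $F$ finite dimensional.

These algebras belong to $\mathcal D_r$, by induction on $r$. The case $r=0$ is clear. For $r>0$, tensor a decomposition of $A$ with $F$; this multiplies the tolerance by at most $\dim F$.
\end{proof}

\noindent\textbf{Theorem 3.3.} Every ordinal $\leqslant\omega$ is the complexity rank of a separable unital $C^*$-algebra with the ideal property. More precisely, let $B=\mathbb C$ or $B=U$, and put $r(n)=\crk(T^{\otimes n}\otimes B)$. Then\\
(1) $\log_2(n+1)\leqslant r(n)\leqslant n$ for all $n\geqslant0$, and $r(n)=n$ for $n\leqslant3$;\\
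(2) every non-negative integer is a value of $r(n)$;\\
(3) $\crk(T^{\otimes\infty}\otimes B)=\omega$.

\begin{proof}
These algebras have the ideal property by 2.1. We have $r(0)=0$, and Lemma 3.2 gives $r(n+1)\leqslant r(n)+1$. In particular $r(n)\leqslant n$.

Let $B'$ be any unital nuclear algebra with a tracial state. Apply Lemma 2.12 to $\K\subset T$ and the class $z$ of a rank one projection. We obtain a class $x$ for $T^{\otimes n}\otimes B'$, of parity $n$, such that $\rho^n(x)$ corresponds to $[1]\in K_0(B')$. This is non-zero. So if $T^{\otimes n}\otimes B'$ has type $(a_0,a_1)$, then
$$a_p>n\qquad\mbox{for }p\equiv n\ (\mathrm{mod}\ 2). \eqno(**)$$

Take $B'=B$. Corollary 2.9 gives $2^{r(n)}>n$. It follows that $r(1)=1$ and $r(2)=2$. Algebras in $\mathcal D_2$ have type $(3,2)$, which contradicts $(**)$ for $n=3$. So $r(3)=3$, and (1) is proved.

The sequence $r(n)$ starts at zero, is unbounded, and never increases by more than one. This proves (2).

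For (3), take $B'=T^{\otimes\infty}\otimes B$, so that $T^{\otimes n}\otimes B'\cong B'$ for every $n$. By $(**)$ and Corollary 2.9, $B'$ lies in no $\mathcal D_r$ with $r$ an integer. However, $B'$ decomposes over the algebras $T^{\otimes n}\otimes B$: take $C=D=E=T^{\otimes n}\otimes B$ with $n$ large, and $h=1$. Hence $\crk(B')=\omega$.
\end{proof}

\noindent\textbf{Corollary 3.4.} Let $X$ be a metric space of bounded geometry into which $\mathbb N^n$ embeds coarsely. Then the uniform Roe algebra $C^*_u(X)$ lies in no $\mathcal D_r$ with $2^r\leqslant n$. If $n\geqslant3$, it does not lie in $\mathcal D_2$.

\begin{proof}
After restricting to a sublattice, we may assume that the embedding is injective. It then gives an inclusion $T^{\otimes n}\subset C^*_u(X)$. Let $Y_i\subset X$ be the image of the face on which the $i$-th coordinate is zero. Let $J_i'$ be the ideal generated by the finite propagation operators supported within bounded distance of $Y_i$. It contains the ideal $J_i$ of $T^{\otimes n}$.

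Bounded neighbourhoods of $Y_1,\dots,Y_n$ have finite intersection, so $\bigcap_iJ_i'=\K(\ell^2(X))$. Under $\rho^n$, the class $x$ from the preceding proof goes to a generator of $K_0(\K(\ell^2(X)))$. Thus $(**)$ holds for $C^*_u(X)$, and Corollary 2.9 applies. For the last statement take $n=3$.
\end{proof}

\noindent\textbf{3.5.} We now construct the $ASH$ examples. Put $r_1=s_1=1$, $r_{k+1}=3r_k$ and $s_{k+1}=r_k+2s_k$. Let $F_k$ be the algebra of all $f\in C([0,1],M_{r_k+s_k})$ such that
$$f(0)=\diag(a,c),\qquad f(1)=\diag(b,c)\qquad\mbox{for some }a,b\in M_{r_k},\ c\in M_{s_k}.$$
We write $a(f),b(f),c(f)$ for these matrices. We call the $M_{r_k}$ corner the upper block, and the $M_{s_k}$ corner the lower block. Let $I_k$ be the ideal on which $a(f)=b(f)=0$.

Choose a dense sequence $(x_k)$ in $(0,1)$. As in a simple embedding (compare also [Go]), we add point evaluations to the identity map:
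$$\phi_k(f)(t)=\diag\big(f(t),\,a(f),\,b(f),\,f(x_k)\big).$$
Order the basis so that the new upper block consists of the old upper block, $a(f)$ and $b(f)$. The new lower block then consists of the old lower block and $f(x_k)$. With $a,b,c$ the values for $f$,
$$a(\phi_kf)=a\oplus a\oplus b,\qquad b(\phi_kf)=b\oplus a\oplus b,\qquad c(\phi_kf)=c\oplus f(x_k).$$
So $\phi_k:F_k\to F_{k+1}$ is a unital embedding, and $\phi_k^{-1}(I_{k+1})=I_k$. Put $F=\lim(F_k,\phi_k)$ and $I=\lim(I_k,\phi_k)$.

\noindent\textbf{Lemma 3.6.} The ideals of $F$ are $0$, $I$ and $F$. The algebra $F$ has the ideal property and a tracial state. Moreover $K_1(I)\cong\mathbb Z$, and the map $K_1(I)\to K_1(F)$ is zero.

\begin{proof}
The quotient $F/I$ is the unital $AF$ algebra whose multiplicity matrices all equal $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. It is simple and has a tracial state.

A non-zero ideal $N$ of $F$ contains a non-zero element $f$ of some $F_k$. The image $f_l\in F_l$ of $f$ has $f$ as a direct summand. So $f_l(x_l)\neq0$ for infinitely many $l$. For such an $l$, cut $f_{l+1}$ down to its last summand. We get an element of $N$ that is a non-zero constant function with values in the lower block. It is non-zero in every irreducible representation of $I_{l+1}$, so it generates $I_{l+1}$. Hence $N\supset I$, and $N$ is $I$ or $F$. Any non-zero constant projection in a lower block generates $I$, which gives the ideal property.

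The extension
$$0\longrightarrow C_0((0,1),M_{r_k+s_k})\longrightarrow I_k\xrightarrow{\ c\ }M_{s_k}\longrightarrow0$$
splits. So $K_1(I_k)\cong\mathbb Z$, generated by the unitary $t\mapsto\exp(2\pi ite_{11})$. Point evaluations vanish on $K_1$, so $\phi_k$ carries generator to generator, and $K_1(I)\cong\mathbb Z$. Finally, $t\mapsto te_{11}$ is a self-adjoint element of $F_1$. So the generator is zero in $K_1(F)$.
\end{proof}

\noindent\textbf{Theorem 3.7.} For $1\leqslant n\leqslant\infty$, the algebra $A_n=F^{\otimes n}\otimes U$ is a unital separable $\mathcal Z$-stable $ASH$ algebra with the ideal property.\\
(1) For finite $n$, it has finitely many ideals and is an inductive limit of subhomogeneous algebras of dimension $n$. It is not locally approximated by subhomogeneous algebras of dimension $<n$.\\
(2) There is no integer $d$ such that $A_\infty=F^{\otimes\infty}\otimes U$ is locally approximated by subhomogeneous algebras of dimension $\leqslant d$.

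\begin{proof}
The algebras are $\mathcal Z$-stable because $U$ is. The statements about ideals follow from Lemma 3.6 and 2.1. For finite $n$, the algebra $A_n$ is the limit of the algebras $F_k^{\otimes n}\otimes M_{2^k}$. Their spectra are finite unions of locally closed products of points and open intervals, with at most $n$ interval factors. So they have dimension $n$. Likewise, $F^{\otimes\infty}\otimes U$ is the limit of the algebras $F_k^{\otimes k}\otimes M_{2^k}$.

Now let $n$ be finite, and let $B$ be $U$ or $F^{\otimes\infty}\otimes U$. Then $B$ has a tracial state, so $[1_B]\neq0$. Let $z$ generate $K_1(I)$. By Lemmas 3.6 and 2.12, there is an even class $x$ for $F^{\otimes n}\otimes B$ with
$$\rho^n(x)=z\times\dots\times z\times[1_B].$$

The algebra $I$ is an inductive limit of type I algebras. By the K\"unneth theorem [Sch], the product $K_*(I)\otimes K_*(B')\to K_*(I\otimes B')$ is therefore injective for every separable $B'$. Since $K_1(I)=\mathbb Zz$ is infinite cyclic, $z\times w\neq0$ whenever $w\neq0$. Applying this $n$ times gives $\rho^n(x)\neq0$.

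By Proposition 2.11, $F^{\otimes n}\otimes B$ is not locally approximated by subhomogeneous algebras of dimension $<n$. The first choice of $B$ proves (1). The second choice, with $n$ arbitrary, proves (2).
\end{proof}

\noindent\textbf{Remark 3.8.} All the algebras in Theorem 3.7 have decomposition rank at most two, by [ENST]. So decomposition rank does not bound the dimension of the building blocks, even in the presence of the ideal property. Neither main theorem settles the corresponding problem for algebras of real rank zero. Any composition of two consecutive maps $\rho$ passes through an exponential map, and exponential maps vanish in real rank zero.

\vspace{3mm}
\noindent\textbf{References}

\begin{small}
\noindent[AL] Q. An and Z. Liu, Complexity rank one implies real rank zero, arXiv:2608.12089.

\noindent[ALL] Q. An, K. Li and Z. Liu, Complexity rank of $A\mathbb T$ algebras of real rank zero, arXiv:2610.09809.

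\noindent[BD] J. Bunce and J. Deddens, A family of simple $C^*$-algebras related to weighted shift operators, J. Funct. Anal. 19 (1975).

\noindent[BK] E. Blanchard and E. Kirchberg, Non-simple purely infinite $C^*$-algebras: the Hausdorff case, J. Funct. Anal. 207 (2004).

\noindent[CH] A. Connes and N. Higson, D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante, C. R. Acad. Sci. Paris 311 (1990).

\noindent[ChE] E. Christensen, Near inclusions of $C^*$-algebras, Acta Math. 144 (1980).

\noindent[ChJ] J. D. Christensen, Ideals in triangulated categories: phantoms, ghosts and skeleta, Adv. Math. 136 (1998).

\noindent[DG] M. Dadarlat and G. Gong, A classification result for approximately homogeneous $C^*$-algebras of real rank zero, Geom. Funct. Anal. 7 (1997).

\noindent[EGLN] G. A. Elliott, G. Gong, H. Lin and Z. Niu, The classification of simple separable unital $\mathcal Z$-stable locally $ASH$ algebras, J. Funct. Anal. 272 (2017).

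\noindent[EGS] G. A. Elliott, G. Gong and H. Su, On the classification of $C^*$-algebras of real rank zero, IV: Reduction to local spectrum of dimension two, Fields Inst. Commun. 20 (1998).

\noindent[Ell] G. A. Elliott, An invariant for simple $C^*$-algebras, in Canadian Mathematical Society 1945--1995, Vol. 3 (1996).

\noindent[ENST] G. A. Elliott, Z. Niu, L. Santiago and A. Tikuisis, Decomposition rank of approximately subhomogeneous $C^*$-algebras, Forum Math. 32 (2020).

\noindent[GJLP] G. Gong, C. Jiang, L. Li and C. Pasnicu, A reduction theorem for $AH$ algebras with the ideal property, arXiv:1607.07575.

\noindent[Go] K. R. Goodearl, Notes on a class of simple $C^*$-algebras with real rank zero, Publ. Mat. 36 (1992).

\noindent[HW] W. Hurewicz and H. Wallman, Dimension Theory, Princeton University Press, 1941.

\noindent[Ji] C. Jiang, Reduction to dimension two of local spectrum for $AH$ algebra with ideal property, arXiv preprint, July 2016.

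\noindent[JW] A. Jaime and R. Willett, Complexity rank for $C^*$-algebras, M\"unster J. Math. 17 (2024).

\noindent[LW] K. Li and R. Willett, Low-dimensional properties of uniform Roe algebras, J. London Math. Soc. 97 (2018).

\noindent[MN] R. Meyer and R. Nest, $C^*$-algebras over topological spaces: filtrated $K$-theory, Canad. J. Math. 64 (2012).

\noindent[OAI] OpenAI, Nuclear dimension and Jiang--Su stability without elementary subquotients, preprint, September 2026, github.com/openai/math.

\noindent[Ph] N. C. Phillips, Recursive subhomogeneous algebras, Trans. Amer. Math. Soc. 359 (2007).

\noindent[Sch] C. Schochet, Topological methods for $C^*$-algebras II: geometric resolutions and the K\"unneth formula, Pacific J. Math. 98 (1982).

\noindent[Ti] A. Tikuisis, High-dimensional $\mathcal Z$-stable $AH$ algebras, J. Funct. Anal. 269 (2015).

\noindent[W] R. Willett, Approximate ideal structures and $K$-theory, New York J. Math. 27 (2021).

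\noindent[WY1] R. Willett and G. Yu, The universal coefficient theorem for $C^*$-algebras with finite complexity, Mem. Eur. Math. Soc. 8 (2024).

\noindent[WY2] R. Willett and G. Yu, Higher Index Theory, Cambridge University Press, 2020.
\end{small}

\end{document}
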